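\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\Hr}{\widetilde{H}}

\title[Small-angle scattering in the $N$-body problem]{Small-angle scattering in the $N$-body problem:\\ a variational and topological approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the existence of solutions with prescribed incoming and outgoing velocities for the Newtonian $N$-body problem in $\R^d$, with $d\geq2$ and arbitrary masses. If $N\geq4$ and the incoming velocities are close to a planar configuration with no three points aligned, then every small non-zero deflection which conserves energy and momentum occurs. For $N\geq3$ and any incoming velocities with no three aligned, the attained outgoing velocities have density one at the forward direction, and small deflections in almost every direction are produced by at least $(N-2)!$ orbits. This answers a local form of Montgomery's question on the image of a scattered beam. The proof combines a finite-dimensional reduction of a renormalized action with the homology of some complexes of graphs.
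\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{sec-1}

This paper deals with the Newtonian $N$-body problem
\begin{equation}\label{eq-bodies}
\ddot x_i=-\sum_{j\neq i}\frac{m_j(x_i-x_j)}{\|x_i-x_j\|^3},\qquad i=1,\ldots,N,
\end{equation}
where $N\geq3$, the positions $x_i$ belong to $\R^d$ with $d\geq2$, and the masses $m_i>0$ are arbitrary. We fix the centre of mass at the origin and work in the space
\[
X=\Bigl\{x\in(\R^d)^N:\ \sum_i m_ix_i=0\Bigr\},\qquad \langle x,y\rangle=\sum_i m_i\,x_i\cdot y_i .
\]
If the gradient is taken with respect to this scalar product, \eqref{eq-bodies} becomes
\begin{equation}\label{eq-main}
\ddot x=\nabla U(x),\qquad U(x)=\sum_{i<j}\frac{m_im_j}{\|x_i-x_j\|}.
\end{equation}

We look for \emph{scattering solutions}. These are collision-free solutions $x\colon\R\to X$ for which the limits
\[
a^-=\lim_{t\to-\infty}\dot x(t)\qquad\text{and}\qquad a^+=\lim_{t\to+\infty}\dot x(t)
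\]
exist and have pairwise distinct components. The solutions with a given incoming velocity $a^-$ form a \emph{beam}, and we denote by $\I(a^-)$ its \emph{image}, that is, the set of the corresponding outgoing velocities. By conservation of energy, $\I(a^-)$ lies in the sphere $\mathbb S(a^-)$ of radius $|a^-|$ in $X$. For two bodies, Rutherford's formula shows that the image is the whole sphere, minus the forward and the backward direction. The last of the four questions in Montgomery's book \cite{Mo-book} asks whether the image is still dense for three or more bodies. The problem of describing the admissible pairs $(a^-,a^+)$ is also raised in \cite{DMMY,MaVe}.

Much is known about each half of a scattering solution. Its asymptotic expansion goes back to Chazy \cite{Ch}, and the associated wave operators are studied in \cite{FKM}. Maderna and Venturelli \cite{MaVe} proved that any outgoing velocity can be attained from any initial configuration, and Polimeni and Terracini \cite{PoTe} recovered this result by minimizing a renormalized action. Prescribing both ends is harder. It has been investigated for fixed centres \cite{BBD,KlKn}, for the isosceles three-body problem \cite{Moe} and for planar strong-force potentials \cite{LiYu}. For equation \eqref{eq-bodies} with arbitrary masses, the closest work to ours is that of Duignan, Moeckel, Montgomery and Yu \cite{DMMY}. They computed to first order the deflection of orbits along which the bodies stay far apart. From a rank computation, they deduced that the image has non-empty interior for suitable beams, in particular when $a^-$ is planar and not collinear.

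Such an argument gives some open set of outcomes, but it does not decide whether a prescribed outcome occurs. Here we solve the problem with prescribed $a^-$ and $a^+$ in the regime of small deflections. We consider velocities close to a vector $a\in X$ in general position, by which we mean that
\begin{itemize}
\item[(G)] \emph{no three of the points $a_1,\ldots,a_N\in\R^d$ lie on a line.}
\end{itemize}
We call $a$ \emph{planar} if these points lie in a plane. Our first result says that, near a planar $a$, the conservation laws are the only restriction on non-zero deflections.

\begin{theorem}\label{th-1}
Let $N\geq4$, $d\geq2$ and $m_1,\ldots,m_N>0$. Let $a\in X$ be planar and satisfy \textup{(G)}. Then $a$ has a neighbourhood $\mathcal V$ in $X$ such that, for any distinct $a^-,a^+\in\mathcal V$ with $|a^-|=|a^+|$, there is a scattering solution of \eqref{eq-main} with incoming velocity $a^-$ and outgoing velocity $a^+$.
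\end{theorem}

The velocities $a^\pm$ need not be planar. Thus the image contains a whole punctured neighbourhood of the forward direction for almost every beam when $d=2$, and for a non-empty open set of beams when $d\geq3$.

The second result covers every beam in general position, in every dimension. To state it, we introduce the tangent space to $\mathbb S(a)$ at $a$,
\[
Y=\{b\in X:\ \langle a,b\rangle=0\}.
\]

\begin{theorem}\label{th-2}
Let $N\geq3$, $d\geq2$ and $m_1,\ldots,m_N>0$, and let $a\in X$ satisfy \textup{(G)}. There is a finite union $\Pi$ of proper linear subspaces of $Y$ such that, for every compact set $K\subset Y\setminus\Pi$ of unit vectors, there exists $\varepsilon_0>0$ with
\begin{equation}\label{eq-aplus}
a^+=\sqrt{1-\varepsilon^2/|a|^2}\;a+\varepsilon p\ \in\ \I(a),\qquad\text{for all $p\in K$ and $0<\varepsilon<\varepsilon_0$.}
\end{equation}
In particular, the interior of $\I(a)$ in $\mathbb S(a)$ has Lebesgue density one at $a$. Moreover, for almost every unit vector $p\in Y$ and all sufficiently small $\varepsilon>0$, at least $(N-2)!$ scattering solutions, distinct up to time translations, join $a$ to $a^+$.
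\end{theorem}

The set $\Pi$ is explicit, see \eqref{def-Delta} and Section~\ref{sec-6.1}. Both theorems are local: we make no claim about large deflections, and therefore none about density in the whole sphere.

The proof has an analytic part and a topological part. In the first one, we rescale the problem, write the solution as a broken line plus a correction with square-integrable derivative, and renormalize the action. This setting is adapted from the one used for parabolic orbits by Boscaggin, Dambrosio, Feltrin and Terracini \cite{BDFT} (see also \cite{PoTe}). After the correction has been eliminated, we are left with a small perturbation of the function
\[
f_p(b)=\sum_{i<j}\frac{2m_im_j}{\|a_i-a_j\|}\log\|P_{ij}b\|+\langle p,b\rangle,\qquad b\in Y,
\]
where $P_{ij}b$ is the impact parameter of the pair $i,j$ along the free motion $ta+b$. The gradient of the logarithmic sum gives, up to sign, the first-order deflection of \cite{DMMY}.

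In the second part we find critical points of $f_p$. When $d=2$ the singular set of $f_p$ is a union of hyperplanes, and critical points correspond to bounded chambers, as in Varchenko's work \cite{Va}. When $d\geq3$ there are no chambers, and we use Morse theory. The low sublevels of $f_p$ carry the homology of a simplicial complex, whose faces are the sets of pairs that cannot produce the deflection $p$ by themselves. We show that this homology does not vanish. For Theorem~\ref{th-1} this rests on the connectedness of the planar rigidity matroid, which holds from four bodies on. For Theorem~\ref{th-2} it rests on the complex of graphs which are not $2$-connected, whose homology was computed in \cite{BBLSW,Tu}.

\medskip

The paper is organized as follows. Section~\ref{sec-2} contains the combinatorial results. In Section~\ref{sec-3} we introduce the functional space, and in Section~\ref{sec-4} we set up the variational problem. The two theorems are proved in Section~\ref{sec-5}, and Section~\ref{sec-6} collects some consequences.

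\medskip

As for notation, $\|\cdot\|$ and the dot refer to the Euclidean structure of $\R^d$, while $|\cdot|$ is the norm associated with $\langle\cdot,\cdot\rangle$. The orthogonal projection of $X$ onto $Y$ is denoted by $\pi$. We write $E$ for the set of pairs $e=\{i,j\}$, $i<j$, and we put $x_e=x_i-x_j$. Subsets of $E$ are regarded as graphs on $\{1,\ldots,N\}$. Finally, $\Hr_k$ denotes reduced homology with rational coefficients.

\section{Preliminaries on parallel redrawings and complexes of graphs}\label{sec-2}

From now on, $a\in X$ is fixed and satisfies (G). In particular, $a_e\neq0$ for every $e\in E$.

For $b\in(\R^d)^N$, let $P_eb$ be the orthogonal projection of $b_e$ onto the hyperplane $a_e^\perp\subset\R^d$. As in rigidity theory \cite{Wh}, we call $b$ a \emph{parallel redrawing} of a graph $F\subset E$ if $P_eb=0$ for all $e\in F$. A redrawing is \emph{trivial} if $b_i=\lambda a_i+c$ for some $\lambda\in\R$ and $c\in\R^d$. The space $Y$ is the orthogonal complement of the trivial redrawings. We set
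\[
W_F=\{b\in Y:\ P_eb=0\text{ for all }e\in F\},\qquad S_F=Y\cap W_F^\perp,
\]
and we note that $\max_{e\in F}\|P_e\,\cdot\,\|$ is a norm on $S_F$. For $p\in Y\setminus\{0\}$, we define
\begin{equation}\label{def-Delta}
\Delta=\{F\subset E:\ W_F\neq0\},\qquad \Delta_p=\{F\subset E:\ p\notin S_F\},\qquad \Pi=\bigcup_{F\in\Delta}S_F .
\end{equation}
Both $\Delta$ and $\Delta_p$ are closed under taking subsets, so they are simplicial complexes. We have $\Delta_p\subset\Delta$, with equality when $p\notin\Pi$.

Given a partition $\{1,\ldots,N\}=I\cup\{k\}\cup J$ with $I,J$ non-empty, let $G(I,k,J)$ be the graph of all the edges which do not join $I$ to $J$. The subgraphs of these graphs are exactly the graphs which are not $2$-connected. They form a simplicial complex, which we denote by $\Gamma$.

\begin{lemma}\label{lem-redraw}
We have $W_E=0$. Each graph $G=G(I,k,J)$ has a parallel redrawing $b$ such that $P_eb\neq0$ for all $e\notin G$. In particular, $\Gamma\subset\Delta$.
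\end{lemma}

\begin{proof}
Suppose that $b_e=\lambda_ea_e$ for all $e\in E$. Summing along a triangle and using (G), we see that $\lambda_e$ has the same value on its three sides. Hence all the $\lambda_e$ coincide and $b$ is trivial.

For the second assertion, take
\begin{equation}\label{eq-split}
b_i=a_i-a_k\quad\text{for }i\in I,\qquad b_i=0\quad\text{for }i\notin I.
\end{equation}
If $e\in G$, then $b_e$ equals $a_e$ or $0$. If $i\in I$ and $j\in J$, then $b_i-b_j=a_i-a_k$ is not parallel to $a_i-a_j$, by (G).
\end{proof}

We need some terminology from matroid theory. Let $v=(v_e)_{e\in E}$ be a family of non-zero vectors spanning a Euclidean space of dimension $r\geq2$. The \emph{closure} of $F\subset E$ is the set of those $e$ such that $v_e$ lies in the span of $(v_{e'})_{e'\in F}$. A \emph{flat} is a set equal to its closure. The family is \emph{connected} if any two of its members belong to a minimal linearly dependent subfamily. We write $\Delta(v)$ for the complex of the subsets of $E$ which do not span the whole space. For a vector $q\neq0$, we write $\Delta(v,q)$ for the complex of the subsets whose span does not contain $q$.

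We shall use the following two known results.
\begin{itemize}
\item[(T1)] \emph{The space $\Hr_{2N-5}(\Gamma)$ has dimension $(N-2)!$.} This is due to Babson, Bj\"orner, Linusson, Shareshian and Welker \cite{BBLSW} and to Turchin \cite{Tu}.
\item[(T2)] \emph{If $v$ is connected and $q\neq0$, the hyperplanes $v_e^\perp$ cut out at least one bounded region in the affine space $\{\langle q,\cdot\rangle=1\}$.} Indeed, by a theorem of Zaslavsky \cite{Za}, the number of bounded regions is the beta invariant of the matroid of the enlarged family $(v,q)$. This matroid is connected, so its beta invariant is positive by a theorem of Crapo \cite{Cr}.
\end{itemize}
For the nerve theorem and the basic properties of order complexes, we refer to \cite{Bj}.

\begin{lemma}\label{lem-flats}
Let $v$ be a spanning family as above.
\begin{itemize}
\item[(i)] If $\Lambda$ is a subcomplex of $\Delta(v)$ whose maximal faces are flats, then the inclusion induces an injective map $\Hr_{r-2}(\Lambda)\to\Hr_{r-2}(\Delta(v))$.
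\item[(ii)] If $v$ is connected and $q\neq0$, then $\Hr_{r-2}(\Lambda)\neq0$ for every complex $\Lambda$ such that $\Delta(v,q)\subset\Lambda\subset\Delta(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The closure of a face of $\Lambda$ is again a face of $\Lambda$. Taking closures is order-preserving, idempotent and can only enlarge a face. Therefore the barycentric subdivision of $\Lambda$ deformation retracts onto the order complex of the non-empty flats which belong to $\Lambda$. The same holds for $\Delta(v)$, and the first order complex is a subcomplex of the second. A chain of non-empty, non-spanning flats has at most $r-1$ elements, so the second order complex has dimension at most $r-2$. It has no non-zero boundaries in degree $r-2$, and injectivity follows.

(ii) The complex $\Delta(v,q)$ is the nerve of the affine subspaces $v_e^\perp\cap\{\langle q,\cdot\rangle=1\}$, so it has the homology of their union. By (T2), this union contains the boundary of a bounded convex region of dimension $r-1$. That boundary is not null-homologous in the complement of a point of the region, hence not in the union. Thus $\Hr_{r-2}(\Delta(v,q))\neq0$. The maximal faces of $\Delta(v,q)$ are flats, so by (i) this space injects into $\Hr_{r-2}(\Delta(v))$. The injection factors through $\Hr_{r-2}(\Lambda)$.
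\end{proof}

When $d=2$, our complexes are of the above type. Indeed, let $\nu_e$ be a unit normal to $a_e$ and, for $e=\{i,j\}$, define $v_e\in Y$ by
\begin{equation}\label{def-ve}
(v_e)_i=\nu_e/m_i,\qquad (v_e)_j=-\nu_e/m_j,\qquad (v_e)_l=0\quad\text{for }l\neq i,j.
\end{equation}
Then $P_eb=\langle v_e,b\rangle\nu_e$, so $S_F$ is the span of $(v_e)_{e\in F}$. By Lemma~\ref{lem-redraw}, the family $v$ spans $Y$, which has dimension $r=2N-3$, and the graphs $G(I,k,J)$ are flats. Moreover, $\Delta=\Delta(v)$.

We can now prove, for every $d\geq2$, the two non-vanishing results on which our theorems depend.

\begin{proposition}\label{prop-generic}
The space $\Hr_{2N-5}(\Delta)$ has dimension at least $(N-2)!$.
\end{proposition}

\begin{proof}
For each $F\in\Delta$, choose a non-trivial parallel redrawing $b^F$. We claim that there is a linear map $L\colon\R^d\to\R^2$ such that $La=(La_1,\ldots,La_N)$ satisfies (G) and, for each $F\in\Delta$, the two vectors $(La_e)_{e\in E}$ and $(Lb^F_e)_{e\in E}$ are linearly independent.

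Each of these finitely many conditions fails on an algebraic set of maps $L$, so it suffices to show that none of them fails identically. This is clear for the non-alignment of three given points. Suppose that the two vectors are dependent for every $L=(\ell,\ell')$. Fix a linear form $\ell$ which does not vanish on all the $a_e$. Then $\ell b^F_e=\lambda\,\ell a_e$ for a unique $\lambda$, and $\ell'b_e^F=\lambda\,\ell'a_e$ for all $e$ and all $\ell'$. Hence $b^F$ is trivial, a contradiction. This proves the claim.

Let $v$ be the family \eqref{def-ve} associated with $La$. For $F\in\Delta$, the vector $Lb^F$ is a non-trivial parallel redrawing of $F$ relative to $La$. Therefore
\[
\Gamma\subset\Delta\subset\Delta(v).
\]
The maximal faces of $\Gamma$ are flats of $v$. By Lemma~\ref{lem-flats}(i), the composite inclusion is injective on $\Hr_{2N-5}$, and so is the first one. We conclude by (T1).
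\end{proof}

\begin{proposition}\label{prop-planar}
If $N\geq4$ and $a$ is planar, then $\Hr_*(\Delta_p)\neq0$ for every $p\in Y\setminus\{0\}$.
\end{proposition}

\begin{proof}
We may assume that $a_i\in\R^2\times\{0\}$ for all $i$. Splitting the coordinates, we obtain an orthogonal decomposition
\[
Y=Y'\oplus Z^{d-2},\qquad Z=\Bigl\{z\in\R^N:\ \sum_i m_iz_i=0\Bigr\},
\]
where $Y'$ is the space $Y$ of the two-dimensional problem. Let $v_e\in Y'$ be as in \eqref{def-ve}, and let $u_e\in Z$ represent the linear form $z\mapsto z_e$. Then
\begin{equation}\label{eq-SF}
S_F=\operatorname{span}(v_e)_{e\in F}\ \oplus\ \bigl(\operatorname{span}(u_e)_{e\in F}\bigr)^{d-2}.
\end{equation}

Both families are connected. For $u$, the minimal dependent sets are the cycles, and any two edges of the complete graph lie on a cycle. For $v$, consider the six edges joining four given bodies. The corresponding vectors are supported on these bodies and belong to $Y'$. Hence they lie in a space of dimension five and satisfy a non-trivial linear relation. By (G), two normals $\nu_e$ at a common vertex are independent, so no vertex has degree one or two in the support of such a relation. The support thus consists of all six edges, which form a minimal dependent set. Since $N\geq4$, any two edges belong to a set of this kind.

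Let $p'$ be the component of $p$ in $Y'$, and suppose first that $p'\neq0$. If $(v_e)_{e\in F}$ spans $Y'$, then $F\notin\Gamma$. In particular $F$ is a connected graph, so $(u_e)_{e\in F}$ spans $Z$ and $S_F=Y$. Together with \eqref{eq-SF}, this gives
\[
\Delta(v,p')\subset\Delta_p\subset\Delta(v).
\]
If instead $p'=0$, one of the $d-2$ components of $p$ in $Z$, say $q$, is non-zero, and \eqref{eq-SF} gives
\[
\Delta(u,q)\subset\Delta_p\subset\Delta(u).
\]
In both cases Lemma~\ref{lem-flats}(ii) applies.
\end{proof}

\section{The space $\D^{1,2}(\R)$}\label{sec-3}

A scattering solution drifts logarithmically away from every straight line, so the corrections must be allowed to be unbounded. We use the two-sided version of the space considered in \cite{BDFT}, namely
\[
\D=\D^{1,2}(\R)=\bigl\{\varphi\in H^1_{\mathrm{loc}}(\R;X):\ \dot\varphi\in L^2(\R;X)\bigr\},\qquad
\|\varphi\|_{\D}^2=|\varphi(0)|^2+\int_\R|\dot\varphi|^2\,dt .
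\]
The map $\varphi\mapsto(\varphi(0),\dot\varphi)$ is an isometry onto $X\times L^2$, so $\D$ is a Hilbert space. It is the orthogonal sum of the constant functions and of
\[
\D_0=\{\varphi\in\D:\ \varphi(0)=0\}.
\]
The only inequality we need is
\begin{equation}\label{eq-sqrt}
|\varphi(t)|\leq|\varphi(0)|+|t|^{1/2}\|\dot\varphi\|_{L^2}\leq(1+|t|)^{1/2}\,\|\varphi\|_{\D},\qquad t\in\R .
\end{equation}

\section{The general strategy}\label{sec-4}

\subsection{Rescaling the problem}\label{sec-4.1}

Let $a^-,a^+\in X$ be distinct, of the same norm and close to $a$. We define $\varepsilon$, $p$ and $\eta$ by
\begin{equation}\label{def-eps}
\pi(a^+-a^-)=\varepsilon p,\quad \varepsilon>0,\quad |p|=1,\qquad \eta=|a^+-a|+|a^--a| .
\end{equation}
The projection is indeed non-zero. If $a^+-a^-=\lambda a$, the equality of the norms gives $\lambda\langle a,a^++a^-\rangle=0$, and so $\lambda=0$. Notice also that $\varepsilon\leq\eta$.

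The function $x(t)=\varepsilon^{-1}y(\varepsilon t)$ solves \eqref{eq-main} if and only if
\begin{equation}\label{eq-y}
\ddot y=\varepsilon\nabla U(y),
\end{equation}
and $x$ and $y$ have the same asymptotic velocities. Let $\gamma$ be the broken line given by $\gamma(t)=ta^\pm$ for $\pm t\geq0$. We seek solutions of \eqref{eq-y} of the form
\begin{equation}\label{eq-ansatz}
y(t)=\gamma(t)+b+\psi(t),\qquad b\in Y\setminus\Col,\quad\psi\in\D_0,
\end{equation}
where
\[
\Col=\bigcup_{e\in E}W_{\{e\}}
\]
is the set of those $b\in Y$ for which the free motion $ta+b$ has a collision.

\subsection{The renormalized action and the limit problem}\label{sec-4.2}

We set
\[
V_{a^\pm}(\varphi)=\int_\R\Bigl(U(\gamma(t)+\varphi(t))-\mathbf 1_{\{|t|\geq1\}}U(\gamma(t))\Bigr)dt
\]
and
\begin{equation}\label{def-A}
\mathcal A(b,\psi)=\frac12\int_\R|\dot\psi|^2\,dt+\varepsilon V_{a^\pm}(b+\psi)-\langle a^+-a^-,b\rangle .
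\end{equation}
When $\eta$ is small, the equation $\partial_\psi\mathcal A=0$ determines $\psi$ as a function of $b$. We shall see that the resulting function of $b$, divided by $-\varepsilon$, is close, up to constants, to
\begin{equation}\label{def-f}
f_p(b)=\Phi(b)+\langle p,b\rangle,\qquad \Phi(b)=\sum_{e\in E}c_e\log\|P_eb\|,\qquad c_e=\frac{2m_im_j}{\|a_e\|}.
\end{equation}
It then remains to find critical points of $f_p$ which survive a perturbation. Here it matters that the reduced problem is still variational. The results of Section~\ref{sec-2} provide a non-zero homology group, not a non-zero Euler characteristic, and so they would not support a degree argument.

\section{Proof of Theorems~\ref{th-1} and~\ref{th-2}}\label{sec-5}

Throughout this section, an \emph{admissible set} is a finite union $Q$ of open balls of $Y$ whose closures do not meet $\Col$. The letter $C$ denotes constants which do not depend on $a^\pm$.

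\subsection{Preliminary estimates}\label{sec-5.1}

Let $Q$ be admissible. By compactness, there is $\kappa>0$ such that $\|ta_e+b_e\|\geq2\kappa(1+|t|)$ for all $b\in\overline Q$, $e\in E$ and $t\in\R$. By \eqref{eq-sqrt}, we can then fix $\rho>0$ such that, if $\eta\leq\rho$ and $\psi\in\D$ has norm at most $\rho$, the path $y=\gamma+b+\psi$ satisfies
\begin{equation}\label{eq-far}
\|y_e(t)\|\geq\kappa(1+|t|),\qquad |D^kU(y(t))|\leq C(1+|t|)^{-k-1}\quad(k=0,1,2,3).
\end{equation}

\begin{lemma}\label{lem-V}
For $b\in\overline Q$, $\eta\leq\rho$ and $\|\psi\|_\D<\rho$, the functional $V_{a^\pm}$ is well defined and of class $C^2$ near $b+\psi$. Its first two differentials are uniformly bounded, and
\begin{equation}\label{eq-lip}
\bigl\|d^kV_{a^\pm}(b+\psi)-d^kV_{a}(b)\bigr\|\leq C\bigl(\eta+\|\psi\|_\D\bigr),\qquad k=1,2,
\end{equation}
where $V_a$ is the functional corresponding to $a^-=a^+=a$. Moreover,
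\begin{equation}\label{eq-born}
dV_a(b)[h]=-d\Phi(b)[h],\qquad\text{for every }h\in Y.
\end{equation}
\end{lemma}

\begin{proof}
By the mean value theorem and \eqref{eq-sqrt}, the integrand defining $V_{a^\pm}$ is $O(|t|^{-3/2})$ at infinity. By \eqref{eq-sqrt} and \eqref{eq-far}, for $k=1,2,3$ the $k$-linear forms
\[
(\zeta_1,\ldots,\zeta_k)\mapsto\int_\R D^kU(y(t))[\zeta_1(t),\ldots,\zeta_k(t)]\,dt
\]
have norm at most $C\int_\R(1+|t|)^{-1-k/2}dt$ on $\D$. Taylor's formula then shows that $V_{a^\pm}$ is of class $C^2$, with these forms as its first two differentials.

The paths $y(t)$ and $ta+b$ differ by at most $(\eta+\|\psi\|_\D)(1+|t|)$, and \eqref{eq-far} holds along the segment joining them. Hence, for $k=1,2$,
\[
|D^kU(y(t))-D^kU(ta+b)|\leq C\bigl(\eta+\|\psi\|_\D\bigr)(1+|t|)^{-k-1},
\]
which gives \eqref{eq-lip}. Finally, after a translation of time,
\[
\int_\R\frac{ta_e+b_e}{\|ta_e+b_e\|^3}\,dt=\int_\R\frac{ta_e+P_eb}{\bigl(t^2\|a_e\|^2+\|P_eb\|^2\bigr)^{3/2}}\,dt=\frac{2\,P_eb}{\|a_e\|\,\|P_eb\|^2}.
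\]
Taking the scalar product with $-m_im_jh_e$ and summing over $e$, we obtain \eqref{eq-born}.
\end{proof}

\subsection{The finite-dimensional reduction}\label{sec-5.2}

\begin{proposition}\label{prop-red}
Let $Q$ be admissible. There are $\eta_0,C>0$ with the following property. If $a^-\neq a^+$ have the same norm and $\eta<\eta_0$, there is $g\in C^2(Q)$ such that, with $p$ as in \eqref{def-eps}:
\begin{itemize}
\item[(i)] $\|g-f_p\|_{C^2(Q)}\leq C\eta$;
\item[(ii)] every critical point of $g$ yields a scattering solution from $a^-$ to $a^+$, and different critical points yield solutions which are not time translates of each other.
\end{itemize}
\end{proposition}

\begin{proof}
Denoting by $\nabla_0$ the gradient along $\D_0$, we can write the equation $\partial_\psi\mathcal A=0$ as
\[
\psi=-\varepsilon\nabla_0V_{a^\pm}(b+\psi).
\]
Since $\varepsilon\leq\eta$, Lemma~\ref{lem-V} shows that, for small $\eta$, the right-hand side is a contraction of the closed ball of radius $\rho/2$ in $\D_0$. Let $\psi_b$ be its fixed point. By the implicit function theorem, the map $b\mapsto\psi_b$ is of class $C^1$, and
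\begin{equation}\label{eq-psi}
\|\psi_b\|_\D+\|\partial_b\psi_b\|\leq C\varepsilon .
\end{equation}

Put $g(b)=-\varepsilon^{-1}\mathcal A(b,\psi_b)$. As $\partial_\psi\mathcal A$ vanishes at $(b,\psi_b)$, we have
\[
dg(b)[h]=\langle p,h\rangle-dV_{a^\pm}(b+\psi_b)[h],\qquad h\in Y.
\]
Thus $g$ is of class $C^2$. By \eqref{eq-lip}, \eqref{eq-born} and \eqref{eq-psi}, the $C^1$-norm of $dg-df_p$ on $Q$ is at most $C\eta$. Since $Q$ is a finite union of balls, we obtain (i) after adding to $g$ a suitable constant on each component of $Q$.

Now let $b$ be a critical point of $g$, write $\psi=\psi_b$, and define $y$ by \eqref{eq-ansatz}. Then
\begin{equation}\label{eq-weak}
\int_\R\Bigl(\langle\dot\psi,\dot\zeta\rangle+\varepsilon\langle\nabla U(y),\zeta\rangle\Bigr)dt=\langle a^+-a^-,\zeta(0)\rangle
\end{equation}
for every $\zeta\in\D$ with $\zeta(0)\in Y$. Test functions supported away from $0$ show that $\ddot y=\ddot\psi=\varepsilon\nabla U(y)$ on each of the two half-lines. By \eqref{eq-far} the right-hand side is integrable, so $\dot\psi$ has limits at $\pm\infty$. They vanish because $\dot\psi\in L^2$. Consequently,
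\begin{equation}\label{eq-vel}
\lim_{t\to\pm\infty}\dot y(t)=a^\pm,\qquad \sup_{t\neq0}|\dot y(t)-a|\leq C\eta .
\end{equation}

It remains to match the velocities at $t=0$. Integrating by parts in \eqref{eq-weak}, with $\zeta$ of compact support, we find that $\dot y(0^+)-\dot y(0^-)$ is orthogonal to $Y$. It therefore equals $\lambda a$ for some $\lambda\in\R$. The energy $\frac12|\dot y|^2-\varepsilon U(y)$ is constant on each half-line, with values $\frac12|a^\pm|^2$, and these coincide. Hence
\[
0=|\dot y(0^+)|^2-|\dot y(0^-)|^2=\lambda\,\langle a,\dot y(0^+)+\dot y(0^-)\rangle .
\]
For small $\eta$ the last factor is positive by \eqref{eq-vel}, so $\lambda=0$. Thus $y$ solves \eqref{eq-y} on $\R$, without collisions by \eqref{eq-far}, and $x(t)=\varepsilon^{-1}y(\varepsilon t)$ is the required solution.

Finally, \eqref{eq-vel} shows that $\langle a,x(t)\rangle$ is strictly increasing. The orbit of $x$ therefore meets $Y$ only at the point $b/\varepsilon$, so it determines $b$.
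\end{proof}

\subsection{The topological argument}\label{sec-5.3}

Here $p\in Y\setminus\{0\}$ is fixed. We write $f=f_p$ and set $f=-\infty$ on $\Col$, so that $f\colon Y\to[-\infty,+\infty)$ is continuous. We begin with a Palais--Smale condition, which holds also for $p\in\Pi$.

\begin{lemma}\label{lem-PS}
Let $b_n\in Y\setminus\Col$ satisfy $\sup_nf(b_n)<+\infty$ and $\nabla f(b_n)\to0$. Then a subsequence of $(b_n)$ converges to a point of $Y\setminus\Col$.
\end{lemma}

\begin{proof}
Along a subsequence, each $\|P_eb_n\|$ has a limit in $[0,+\infty]$. Let $F_0$ be the set of the edges for which this limit is zero, and $F_1$ the set of those for which it is finite.

Let $h_n$ be the orthogonal projection of $b_n$ onto $S_{F_0}$. For $e\in F_0$ we have $P_eh_n=P_eb_n\to0$, so $h_n\to0$. It follows that
\[
\langle\nabla f(b_n),h_n\rangle=\sum_{e\in E}c_e\frac{P_eb_n\cdot P_eh_n}{\|P_eb_n\|^2}+\langle p,h_n\rangle\longrightarrow\sum_{e\in F_0}c_e .
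\]
The left-hand side tends to zero and all the $c_e$ are positive. Hence $F_0$ is empty.

The gradient of $\log\|P_eb\|$ belongs to $S_{\{e\}}$ and has norm at most $C/\|P_eb\|$. Therefore $-p=\lim\nabla\Phi(b_n)$ belongs to $S_{F_1}$, and so
\[
|\langle p,b_n\rangle|\leq C\max_{e\in F_1}\|P_eb_n\|
\]
is bounded. Then $\Phi(b_n)$ is bounded from above. Each of its terms is bounded from below, so $F_1=E$. Since $W_E=0$, the sequence $(b_n)$ is bounded. Its limit points lie outside $\Col$ because $F_0$ is empty.
\end{proof}

The next lemma links the sublevels of $f$ to the complex $\Delta_p$.

\begin{lemma}\label{lem-nerve}
There are an open set $O\subset Y$, a number $c\in\R$, a finite simplicial complex $\mathcal N$ and a continuous map $\iota\colon\mathcal N\to O$ such that:
\begin{itemize}
\item[(i)] $\iota(\mathcal N)\subset\{f\leq c-2\}$ and $\{f\leq c\}\subset O$;
\item[(ii)] $\iota$ induces isomorphisms in homology, and $\Hr_{k+1}(\mathcal N)\cong\Hr_k(\Delta_p)$ for all $k$.
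\end{itemize}
\end{lemma}

\begin{proof}
For $\delta>0$, let $O$ be the union of the convex open sets
\[
O_e=\{b\in Y:\ \|P_eb\|<\delta\}\quad(e\in E),\qquad O_*=\{b\in Y:\ \langle p,b\rangle<-1\},
\]
and let $\mathcal N$ be their nerve. Outside $O$ we have $f\geq\sum_ec_e\log\delta-1$. We take any $c$ smaller than this number, so that $\{f\leq c\}\subset O$.

All the sets $O_e$ contain the origin, so every $F\subset E$ is a face of $\mathcal N$. If $F\in\Delta_p$, there is $\beta_F\in W_F$ with $\langle p,\beta_F\rangle=-1$, and the point $2\beta_F$ shows that $F\cup\{*\}$ is a face as well. If $F\notin\Delta_p$, then $p\in S_F$ and $|\langle p,b\rangle|\leq C\delta$ on $\bigcap_{e\in F}O_e$. We fix $\delta$ so small that $F\cup\{*\}$ is not a face in this case. Then $\mathcal N$ is the union of a simplex and of the cone over $\Delta_p$, and these two contractible complexes meet along $\Delta_p$. The Mayer--Vietoris sequence gives $\Hr_{k+1}(\mathcal N)\cong\Hr_k(\Delta_p)$.

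Let $R>1$. We define $\iota$ on the barycentric subdivision of $\mathcal N$ as follows. It sends the barycentre of a face $F\subset E$ to $0$, it sends the barycentre of a face $F\cup\{*\}$ to $R\beta_F$, and it is affine on each simplex. By convexity, $\iota$ maps the closed barycentric star of each vertex of $\mathcal N$ into the corresponding set $O_e$ or $O_*$. These stars and these open sets form two covers with the same nerve, in which all non-empty intersections are contractible. By the Mayer--Vietoris sequence, the five lemma and induction on the number of sets, $\iota$ induces isomorphisms in homology.

A simplex of the subdivision is a chain of faces of $\mathcal N$. If the smallest face contains an edge $e$, the simplex is mapped into $W_{\{e\}}$, where $f=-\infty$. Otherwise the smallest face is $\{*\}$, and the simplex is mapped into the convex hull of the points $R\beta_F$. There $\langle p,b\rangle=-R$ and $|b|\leq CR$, so $f\leq C(1+\log R)-R$. Taking $R$ large, we obtain (i).
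\end{proof}

\begin{proposition}\label{prop-crit}
Suppose that $\Hr_k(\Delta_p)\neq0$ for some $k$.
\begin{itemize}
\item[(i)] There are an admissible set $Q$ and $\theta>0$ such that every $g\in C^2(Q)$ with $\|g-f\|_{C^1(Q)}<\theta$ has a critical point.
\item[(ii)] If all the critical points of $f$ are non-degenerate, their number is at least $\dim\Hr_k(\Delta_p)$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{lem-nerve}. Let $B\subset Y$ be a closed ball containing $\iota(\mathcal N)$, and fix $c'>c$ such that $f\leq c'$ on $B$.

(i) By Lemma~\ref{lem-PS}, the critical points of $f$ in $\{f\leq c'+2\}$ form a compact subset of $Y\setminus\Col$. Choose a compact neighbourhood $T\subset Y\setminus\Col$ of this set, an admissible set $Q\supset T$, and a smooth function $\chi$ with compact support in $Q$, equal to $1$ near $T$. Again by Lemma~\ref{lem-PS}, there is $\mu>0$ such that $|\nabla f|\geq2\mu$ on $\{-\infty<f\leq c'+2\}\setminus T$.

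Given $g$, put $\tilde g=f+\chi\,(g-f)$ on $Q$ and $\tilde g=f$ elsewhere. If $\theta$ is small enough, then $|\tilde g-f|\leq1$ and $|\nabla\tilde g-\nabla f|\leq\mu$ on $Y\setminus\Col$. Suppose that $g$ has no critical point. Since $\tilde g=g$ near the compact set $T$, the norm $|\nabla\tilde g|$ is then bounded away from zero on
\[
\{c-1\leq\tilde g\leq c'+1\}.
\]
This set is closed in $Y$ and disjoint from $\Col$. Hence the trajectories of $-\nabla\tilde g/|\nabla\tilde g|^2$ starting in it exist until they reach the level $c-1$. Stopping them there, we obtain a retraction of $\{\tilde g\leq c'+1\}$ onto $\{\tilde g\leq c-1\}$. Now
\[
B\subset\{\tilde g\leq c'+1\},\qquad \iota(\mathcal N)\subset\{\tilde g\leq c-1\}\subset O .
\]
Thus $\iota\colon\mathcal N\to O$ factors through the ball $B$. This is impossible, because $\iota$ is non-zero on $\Hr_{k+1}$.

(ii) By Lemma~\ref{lem-PS}, each sublevel contains finitely many critical points. Slightly decreasing $c$ and increasing $c'$, we may assume that both are regular values, and that $\iota(\mathcal N)\subset\{f\leq c\}\subset O$ still holds. Then $\iota$ maps $\Hr_{k+1}(\mathcal N)$ injectively into $\Hr_{k+1}(\{f\leq c\})$. Its image vanishes in $\{f\leq c'\}$, which contains $B$. The exact sequence of the pair gives
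\[
\dim H_{k+2}\bigl(\{f\leq c'\},\{f\leq c\}\bigr)\geq\dim\Hr_k(\Delta_p).
\]
The set $\{c\leq f\leq c'\}$ is complete, $f$ is smooth near it, and the Palais--Smale condition holds. The assertion follows from the Morse inequalities (see, for instance, \cite[Chapter~I]{Cha}).
\end{proof}

\subsection{Conclusion of the proof}\label{sec-5.4}

Let $K\subset Y$ be a compact set of unit vectors such that $\Hr_*(\Delta_{p_0})\neq0$ for all $p_0\in K$. We claim that there is $\eta_K>0$ such that, for distinct $a^\pm$ of the same norm and with the notation \eqref{def-eps},
\begin{equation}\label{eq-claim}
\eta<\eta_K\ \text{ and }\ p\in K\quad\Longrightarrow\quad a^+\in\I(a^-).
\end{equation}
Indeed, given $p_0\in K$, let $Q$ and $\theta$ be provided by Proposition~\ref{prop-crit}(i) for $f_{p_0}$. The function $g$ of Proposition~\ref{prop-red} satisfies
\begin{equation}\label{eq-close}
\|g-f_{p_0}\|_{C^2(Q)}\leq C\bigl(\eta+|p-p_0|\bigr).
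\end{equation}
If $\eta$ and $|p-p_0|$ are small, $g$ has a critical point, and so $a^+\in\I(a^-)$. The claim follows by covering $K$ with finitely many such neighbourhoods.

If $N\geq4$ and $a$ is planar, Proposition~\ref{prop-planar} allows us to take for $K$ the whole unit sphere of $Y$. This proves Theorem~\ref{th-1}.

We turn to Theorem~\ref{th-2}, with $\Pi$ as in \eqref{def-Delta}. For $p\notin\Pi$ we have $\Delta_p=\Delta$. By Proposition~\ref{prop-generic}, \eqref{eq-claim} then applies to every compact set $K$ of unit vectors in $Y\setminus\Pi$. Taking $a^-=a$, we obtain \eqref{eq-aplus}.

The map $a^+\mapsto\pi(a^+-a)$ is a chart of $\mathbb S(a)$ whose differential at $a$ is an isometry. In this chart, $\I(a)$ contains the truncated cone $\{\varepsilon p:\ p\in K,\ 0<\varepsilon<\varepsilon_0\}$. We can choose $K$ so that its interior fills an arbitrarily large proportion of the unit sphere. Hence the interior of $\I(a)$ has density one at $a$.

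Finally, $\nabla\Phi$ is smooth and homogeneous of degree $-1$. By Sard's theorem, its critical values form a cone of measure zero. Thus, for almost every unit vector $p$, we have $p\notin\Pi$ and all the critical points of $f_p$ are non-degenerate. By Propositions~\ref{prop-generic} and~\ref{prop-crit}(ii), there are at least $(N-2)!$ of them. Choose an admissible set $Q$ containing $(N-2)!$ such points. By \eqref{eq-close} with $p_0=p$, they persist as distinct critical points of $g$ when $\varepsilon$ is small. Proposition~\ref{prop-red}(ii) completes the proof. \qed

\begin{remark}\label{rem-three}
The assumption $N\geq4$ is essential to our proof of Theorem~\ref{th-1}. For $N=3$ and $d=2$, the three vectors $v_e$ form a basis of $Y$. The range of $\nabla\Phi(b)=\sum_ec_ev_e/\langle v_e,b\rangle$ is then exactly $Y\setminus\Pi$, so $f_p$ has no critical point when $p\in\Pi$.
\end{remark}

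\section{Some applications}\label{sec-6}

\subsection{Three and four bodies in space}\label{sec-6.1}

Suppose that $a_1,\ldots,a_N$ are affinely independent. Along a cycle, the only linear relation among the oriented differences $a_e$ is that their sum vanishes. Hence a parallel redrawing multiplies all the edges of a cycle by the same factor. In a $2$-connected graph any two edges lie on a cycle, so all its redrawings are trivial. Therefore $\Delta=\Gamma$, and the bound in Proposition~\ref{prop-generic} is an equality.

Moreover, modulo trivial ones, the redrawings of $G(I,k,J)$ are the multiples of \eqref{eq-split}. Thus $\Pi$ is the union of the hyperplanes
\[
\Bigl\{p\in Y:\ \sum_{i\in I}m_i\,p_i\cdot(a_i-a_k)=0\Bigr\}.
\]
When $N\leq4$, one of the sets $I,J$ is a singleton, and Theorem~\ref{th-2} takes the following form.

\begin{corollary}\label{cor-34}
Let $N\in\{3,4\}$, let the masses be arbitrary, and let $a_1,\ldots,a_N$ be affinely independent. If a unit vector $p\in Y$ satisfies
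\[
p_i\cdot(a_i-a_k)\neq0\qquad\text{for all }i\neq k,
\]
then the velocity $a^+$ in \eqref{eq-aplus} belongs to $\I(a)$ for all sufficiently small $\varepsilon>0$.
\end{corollary}

\subsection{Prescribing the outgoing shape}\label{sec-6.2}

A homographic hyperbolic motion has an outgoing velocity which is a rotated copy of the incoming one, but it requires a central configuration. The same outcome occurs for much more general $a$, and all the nearby shapes are attained too.

\begin{corollary}\label{cor-shape}
Let $N\geq3$, and fix relative velocities $a_i-a_j$ satisfying \textup{(G)}. For almost all masses, and for all masses if $a$ is planar, there are a rotation $A\in SO(d)$ and a neighbourhood $\mathcal W$ of $a$ in $\mathbb S(a)$ such that $A\mathcal W\subset\I(a)$.
\end{corollary}

\begin{proof}
If $N\geq4$ and $a$ is planar, Theorem~\ref{th-1} shows that any small rotation which moves $a$ will do. In the other cases, it suffices to find a skew-symmetric matrix $\omega$ with $\omega a\notin\Pi$. Indeed, by Theorem~\ref{th-2}, $e^{s\omega}a$ is then an interior point of $\I(a)$ for small $s>0$.

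If $N=3$, let $\omega$ generate the rotations of the plane of $a$. The origin lies inside the triangle $a_1a_2a_3$, so any two of these vectors are independent. Hence $\omega a_i\cdot(a_i-a_k)=-\omega a_i\cdot a_k\neq0$ for $i\neq k$, and $\omega a\notin\Pi$ by Section~\ref{sec-6.1}.

In general, choose a non-trivial redrawing $b^F$ of each $F\in\Delta$. This choice does not involve the masses. The quantity
\[
\Bigl(\sum_lm_l\Bigr)\langle\omega a,b^F\rangle=\sum_{i<j}m_im_j\;\omega(a_i-a_j)\cdot(b^F_i-b^F_j)
\]
is a polynomial in the masses and in $\omega$. It is not identically zero since, by Lemma~\ref{lem-redraw}, some $b_e^F$ is not parallel to $a_e$. For almost all masses we can therefore choose $\omega$ so that none of these polynomials vanishes. Then $\omega a\notin S_F$ for every $F\in\Delta$.
\end{proof}

\subsection{Like charges}\label{sec-6.3}

Consider finally $N$ particles with charges $q_i$ of the same sign, so that
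\[
U(x)=-\sum_{i<j}\frac{q_iq_j}{\|x_i-x_j\|}.
\]
The arguments of Sections~\ref{sec-5.1} and~\ref{sec-5.2} do not depend on the signs of the couplings. The limit function is now $-\Phi+\langle p,\cdot\rangle=-f_{-p}$, with the positive weights $c_e=2q_iq_j/\|a_e\|$. Section~\ref{sec-5.3} uses only the positivity of the weights, and $\Delta_{-p}=\Delta_p$. Hence Theorems~\ref{th-1} and~\ref{th-2} also hold for the repulsive Coulomb problem, with arbitrary masses.

\begin{thebibliography}{99}

\bibitem{BBLSW} E.~Babson, A.~Bj\"orner, S.~Linusson, J.~Shareshian, V.~Welker, Complexes of not $i$-connected graphs, Topology 38 (1999), 271--299.

\bibitem{Bj} A.~Bj\"orner, Topological methods, in: Handbook of Combinatorics, Elsevier, Amsterdam, 1995, 1819--1872.

\bibitem{BBD} A.~Boscaggin, A.~Bottois, W.~Dambrosio, The spatial $N$-centre problem: scattering at positive energies, Calc. Var. Partial Differential Equations 57 (2018).

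\bibitem{BDFT} A.~Boscaggin, W.~Dambrosio, G.~Feltrin, S.~Terracini, Parabolic orbits in Celestial Mechanics: a functional-analytic approach, Proc. Lond. Math. Soc. 123 (2021), 203--230.

\bibitem{Cha} K.-C.~Chang, Infinite Dimensional Morse Theory and Multiple Solution Problems, Birkh\"auser, Boston, 1993.

\bibitem{Ch} J.~Chazy, Sur l'allure du mouvement dans le probl\`eme des trois corps quand le temps cro\^it ind\'efiniment, Ann. Sci. \'Ecole Norm. Sup. 39 (1922), 29--130.

\bibitem{Cr} H.~H.~Crapo, A higher invariant for matroids, J. Combinatorial Theory 2 (1967), 406--417.

\bibitem{DMMY} N.~Duignan, R.~Moeckel, R.~Montgomery, G.~Yu, Chazy-type asymptotics and hyperbolic scattering for the $n$-body problem, Arch. Ration. Mech. Anal. 238 (2020), 255--297.

\bibitem{FKM} J.~F\'ejoz, A.~Knauf, R.~Montgomery, Classical $n$-body scattering with long-range potentials, Nonlinearity 34 (2021), 8017--8054.

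\bibitem{KlKn} M.~Klein, A.~Knauf, Classical Planar Scattering by Coulombic Potentials, Springer, Berlin, 1992.

\bibitem{LiYu} J.~Lie, G.~Yu, Hyperbolic scattering in the planar $n$-body problem with homogeneous strong force potentials, arXiv:2611.02781.

\bibitem{MaVe} E.~Maderna, A.~Venturelli, Viscosity solutions and hyperbolic motions: a new PDE method for the $N$-body problem, Ann. of Math. 192 (2020), 499--550.

\bibitem{Moe} R.~Moeckel, Scattering in the positive energy isosceles three-body problem, arXiv:2602.17506.

\bibitem{Mo-book} R.~Montgomery, Four Open Questions for the $N$-Body Problem, Cambridge University Press, Cambridge, 2024.

\bibitem{PoTe} D.~Polimeni, S.~Terracini, On the existence of minimal expansive solutions to the $N$-body problem, Invent. Math. 238 (2024), 585--635.

\bibitem{Tu} V.~Turchin, Homologies of complexes of doubly connected graphs, Russian Math. Surveys 52 (1997), 426--427.

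\bibitem{Va} A.~Varchenko, Critical points of the product of powers of linear functions and families of bases of singular vectors, Compositio Math. 97 (1995), 385--401.

\bibitem{Wh} W.~Whiteley, Some matroids from discrete applied geometry, in: Matroid Theory, Contemp. Math. 197, Amer. Math. Soc., Providence, 1996, 171--311.

\bibitem{Za} T.~Zaslavsky, Facing up to arrangements: face-count formulas for partitions of space by hyperplanes, Mem. Amer. Math. Soc. 1 (1975), no.~154.

\end{thebibliography}

\end{document}
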